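# Hybrid limits of degenerating volume forms beyond analytic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucksom and Jonsson proved that degenerating volume forms with analytic singularities converge, after normalization, to a measure on the central fibre of the hybrid space. We extend this convergence to nonlinear singular weights definable in $\mathbb R_{\mathrm{an,exp}}$ and, along arcs, to all definable families of measures. For projective degenerations we find a class of convergent families that is stable under Bergman-type constructions. Hence Bergman, Narasimhan–Simha and pluri-Bergman measures, and Tsuji's iterates, have hybrid limits in every dimension. We compute the first two limits explicitly.

## 1. Introduction

Let $\pi:X\to\mathbb D^*$ be a proper holomorphic submersion, meromorphic at $0$, with connected fibres of dimension $n\ge1$. We shrink the disc freely and put $L=\log|t|^{-1}$.

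Following [BJ], an snc model $\mathcal X$ has a dual complex $\Delta(\mathcal X)$ and a hybrid space $\mathcal X^{\rm hyb}=X\sqcup\Delta(\mathcal X)$. We set $X^{\rm hyb}=\varprojlim\mathcal X^{\rm hyb}$. These spaces are compact over closed discs. If $X$ is projective, the central fibre of $X^{\rm hyb}$ is the Berkovich space of $X$ over $\mathbb C((t))$, and $\Delta(\mathcal X)$ embeds in it as the skeleton $\mathrm{Sk}(\mathcal X)$.

### Known results

Volume forms $e^{2\psi_t}$ have *analytic singularities* if $\psi$ extends to a continuous metric on a $\mathbb Q$-line bundle extending $K_{X/\mathbb D^*}$ to a model. Boucksom and Jonsson [BJ, Theorem A and Corollary B] proved that the mass is then asymptotic to $c|t|^{2\kappa}L^d$, and that the normalized measures converge on $X^{\rm hyb}$ to a Lebesgue-type measure. They also treated subklt pairs. See [CLT] for related earlier work and [B] for a recent account. Shivaprasad [S1] extended the result to the infinite measures of sub-log-canonical Calabi–Yau pairs.

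Boucksom and Jonsson asked for versions for the Kähler–Einstein and Bergman metrics. Pille-Schneider [PS] settled the Kähler–Einstein case. For **curves**, the Bergman case is due to Shivaprasad [S2] and Amini–Nicolussi [AN], and the Narasimhan–Simha and pluri-Bergman cases to Shivaprasad [S3]. The higher-dimensional problem is posed in [S2, S3]. The limits of Tsuji's iterates are asked for in [S3], already for curves. I know of no previous solution of these problems.

### New results

"Definable" means definable with parameters in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$. The part of a model over a closed disc is compact subanalytic. This gives $X$ a definable structure near $t=0$, independent of the model. For numbers in $[0,\infty]$, functions or measures, write $a\approx_\varepsilon b$ if $e^{-\varepsilon}a\le b\le e^\varepsilon a$.

**Theorem A.** *Let $e^{2\psi_t}$ have analytic singularities, determined on an snc model $\mathcal X$. Let $s_1,\dots,s_N$ be nonzero meromorphic sections of continuous Hermitian line bundles on $\mathcal X$. Let $\varphi:\mathbb R^N\to\mathbb R$ be definable and uniformly continuous. Suppose that*
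$$\nu_t=\exp\big(\varphi(\log\|s_1\|,\dots,\log\|s_N\|)\big)\,e^{2\psi_t}$$
*has finite mass for small $t$. Then, as $t\to0$:*

1. *$\nu_t(X_t)\sim M(|t|)$ for a definable function $M$;*
2. *$\nu_t/\nu_t(X_t)$ converges weakly on $X^{\rm hyb}$.*

*If $\mathcal X$ is projective and the $s_j$ have no zeros or poles on $X$, the limit is supported on $\mathrm{Sk}(\mathcal X)$.*

The setting of [BJ, Theorem A] is $\varphi=0$, and subklt pairs correspond to linear $\varphi$. The formula of [BJ] for the limit does not persist for general $\varphi$ (see §6).

Along arcs, no special form of the density is needed. Call a family $(\nu_r)_{0<r<r_0}$ of finite nonzero measures on a definable set $Z$ *definable* if $\nu_r=p(r,\cdot)_*(f(r,x)\,dx)$, where $x\in\mathbb R^d$ and both $p$ and $f\ge0$ are definable. Call it *tame* if, for every $\varepsilon>0$, there is a definable family with $\nu_r^\varepsilon\approx_\varepsilon\nu_r$ for all small $r$.

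**Theorem B.** *Let $\iota:Z\to\overline Z$ be a continuous map to a compact Hausdorff space in which every definable arc of $Z$ has a limit. If $(\nu_r)$ is tame, then $\nu_r(Z)$ is asymptotic to a definable function, and $\iota_*\nu_r/\nu_r(Z)$ converges weakly as $r\to0$. This applies to $X\subset X^{\rm hyb}$ over a closed disc.*

Theorem B also covers definable families over bases of any dimension, along any definable arc, such as $(r,r^{\sqrt2},e^{-1/r})$.

For an integer $m\ge1$, a real $q>0$ and a measure $\nu$ with a density on $X_t$, put
$$B_{m,q}(\nu)=\sup_s\frac{\nu_s}{\nu_s(X_t)},\qquad \nu_s=\big(|s|^{2/m}\big)^q\,\nu^{1-q}.$$
The supremum is pointwise, over those $s\in H^0(X_t,mK_{X_t})$ with $0<\nu_s(X_t)<\infty$. An empty supremum is $0$. Any fixed convention for expressions such as $0\cdot\infty$ may be used. This construction includes the following.

- $\tau^{(m)}=B_{m,1}(\nu)$ is independent of $\nu$. It is the Narasimhan–Simha measure [NS], and $\tau^{(1)}$ is the Bergman measure.
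- $B_{m,m}(\tau^{(m)})$ is the pluri-Bergman measure of [S3].
- Tsuji's iteration [T] is $\nu_{m+1}=\big(\nu_m^m\,B_{m+1,m+1}(\nu_m)\big)^{1/(m+1)}$.

**Theorem C.** *Let $X$ be projective. Start from families as in Theorem A and apply finitely many sums, weighted geometric means, normalizations and operations $B_{m,q}$. If the resulting family has finite nonzero mass for small $t$, it satisfies conclusions 1 and 2 of Theorem A.*

To describe the limit of $\tau_t^{(m)}$, let $\mathcal X$ be a projective semistable model, that is, an snc model with reduced central fibre. One exists after a finite base change. For a face $\sigma$ of $\Delta(\mathcal X)$, let $Y_\sigma$ be its stratum and $\lambda_\sigma$ its Lebesgue *probability* measure.

Let $V$ be the fibre at $0$ of the vector bundle $\pi_*\mathcal O(mK_{\mathcal X/\mathbb D})$. It is a space of sections over $\mathcal X_0$. By adjunction, $s\in V$ restricts on $Y_\sigma$ to an $m$-canonical form $\mathrm{Res}_\sigma s$, with poles of order at most $m$ along smaller strata. Put
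$$V_k=\{s:\mathrm{Res}_\sigma s=0\text{ whenever }\dim\sigma>k\},\qquad N_k(s)=\sum_{\dim\sigma=k}\int_{Y_\sigma}|\mathrm{Res}_\sigma s|^{2/m}.$$
For $s\in V_k$ these integrals are finite, since the poles then have order at most $m-1$. For $\dim\sigma=k$, set
$$c_\sigma=\int_{Y_\sigma}\sup\big\{|\mathrm{Res}_\sigma s|^{2/m}:s\in V_k,\ N_k(s)\le1\big\}.$$

**Theorem D.** *As $t\to0$, we have $\tau_t^{(m)}\to\sum_\sigma c_\sigma\lambda_\sigma$ on $X^{\rm hyb}$, where $\sigma$ runs over the faces of all dimensions.*

*If $m=1$, then $\sum_{\dim\sigma=k}c_\sigma=\dim V_k/V_{k-1}$. Moreover, an $n$-face then has $c_\sigma=\|\Pi\sigma\|^2$. Here $\Pi$ is the orthogonal projection from $n$-chains, with the oriented faces as orthonormal basis, onto the cycles $H_n(\Delta(\mathcal X),\mathbb C)$.*

For $n=m=1$ this is the Zhang measure, as in [S2]. The last formula is the Bergman analogue of [BJ, Theorem C].

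## 2. A normal form for definable measures

Parametric integrals of globally subanalytic functions are definable [CLR]. Those of general definable functions need not be, and are not known to lie in any o-minimal structure; see the introduction of [CCRS], and [K] for integrability loci. The following substitute is our main tool.

**Theorem 2.1.** *Let $f:\mathbb R^l\times\mathbb R^d\to[0,\infty]$ be definable and let $\varepsilon>0$.*

*(a) There is a definable $c:\mathbb R^l\to[0,\infty]$ with $\int f(s,x)\,dx\approx_\varepsilon c(s)$ for all $s$.*

*(b) If all these integrals are finite, there are finitely many definable functions $c_j(s)\in[0,\infty)$, $\Phi_j(s,u)\in\mathbb R^d$ and $h_j(s,u)\approx_\varepsilon1$, with $u\in(0,1)^d$, such that for all $s$*
$$f(s,x)\,dx=\sum_jc_j(s)\,\Phi_j(s,\cdot)_*\big(h_j(s,u)\,du\big).$$

We use monotonicity and $C^1$ cell decomposition [D1], and two further facts.

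- **Terms** [DMM, §4]. Definable functions are piecewise given by terms in the language of $\mathbb R_{\rm an}$ enlarged by $\exp$ and $\log$.
- **Valuation inequality** [DMM, §3; D2, §5]. Let $M\subset F$ be models of the theory of $\mathbb R_{\rm an}$, with $F$ the definable closure of $M$ and $r$ further elements. For the valuation $v$ whose ring consists of the elements bounded by a real number, $\dim_{\mathbb Q}v(F^\times)/v(M^\times)\le r$.

The proof rests on asymptotic integration at an arbitrary cut. We adapt Rosenlicht's method for Hardy fields [R]. Closely related results on derivations at cuts, including asymptotic integration, are due to Freni [F]. We prove the version we need.

Let $M$ be an elementary extension of $\mathbb R_{\rm an,exp}$, and let $y\notin M$ lie in a larger one. Let $M\langle y\rangle$ be the field of values $A(y)$ of $M$-definable functions.

Every $M$-definable condition satisfied by $y$ holds on an open interval around $y$ with endpoints in $M\cup\{\pm\infty\}$. Hence $A(y)\mapsto A'(y)$ is a well-defined derivation of $M\langle y\rangle$, with field of constants $M$. Write $a^\dagger=a'/a$.

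Write $a\preceq b$ if $|a|\le C|b|$ for some real $C$, and $a\asymp b$ if also $b\preceq a$. Write $a\prec b$ if $a/b$ is infinitesimal. Call $a\ne0$ *new* if there is no $c\in M$ with $a\asymp c$. A new element has $a^\dagger\neq0$.

**Lemma 2.2.** *If $a$ is new and $u\preceq1$, then $u'\prec a^\dagger$.*

*Proof.* Write $a=A(y)$ and $u=U(y)$. If the claim fails, there are real $C,\delta>0$ and an interval as above on which $A$ and $U$ are $C^1$, $A\ne0$, $|U|\le C$, $U'$ has constant sign, and $|U'|\ge\delta|A'/A|$. Take $c\in M$ in this interval. By the mean value theorem,
$$\big|\log|A(y)|-\log|A(c)|\big|\le\delta^{-1}|U(y)-U(c)|\le2C/\delta.$$
Thus $a\asymp A(c)\in M$, a contradiction. ∎

**Proposition 2.3.** *For every nonzero $f\in M\langle y\rangle$ there is $g\in M\langle y\rangle$ such that $g'/f-1$ is infinitesimal.*

*Proof.* It suffices to find $g'\asymp f$ and then multiply $g$ by a real constant. If $f\asymp c\in M$, take $g=cy$. So assume that $f$ is new.

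*Step 1: a differential subfield of finite rank.* The element $f$ is the value at $y$ of a term with parameters in $M$. So there is a chain $M=F_0\subset\dots\subset F_r=F\ni f$, in which $F_i$ is the $\mathbb R_{\rm an}$-definable closure of $F_{i-1}$ and one element $e_i\notin F_{i-1}$. Here $e_1=y$, and each later $e_i$ is the exponential or logarithm of an element of $F_{i-1}$.

By induction, each $F_i$ is closed under the derivation. Indeed, $e_i'\in F_i$. Any element of $F_i$ is $G(e_1,\dots,e_i)$ with $G$ definable over $M$ in the language of $\mathbb R_{\rm an}$. The tuple $(e_1,\dots,e_i)$ is independent over $M$ in that language, so $G$ is $C^1$ near it and the chain rule applies.

*Step 2: a smallest logarithmic derivative.* Let $a_1,\dots,a_k\in F$ be new, with $a_1^\dagger\succ\dots\succ a_k^\dagger$. Suppose that $\prod a_i^{n_i}=cu$, with $c\in M^\times$, $u\asymp1$ and integers $n_i$ not all zero. If $j$ is the first index with $n_j\neq0$, then
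$$u'\asymp u^\dagger=\sum n_ia_i^\dagger\asymp a_j^\dagger,$$
contradicting Lemma 2.2. So the $v(a_i)$ are $\mathbb Q$-linearly independent modulo $v(M^\times)$, and $k\le r$. Consequently there is a new $a\in F$ such that $a^\dagger\preceq b^\dagger$ for every new $b\in F$.

*Step 3: the primitive.* Put $b=f/a^\dagger\in F$. If $b\asymp c\in M$, take $g=c\log|a|$. Otherwise $b$ is new, so $u=a^\dagger/b^\dagger\preceq1$. Lemma 2.2 gives $u'\prec a^\dagger$, that is, $u^\dagger\prec b^\dagger$. Then $g=bu$ satisfies
$$g'=bu\,(b^\dagger+u^\dagger)\asymp bub^\dagger=ba^\dagger=f.\qquad∎$$

*Proof of Theorem 2.1.* Let $d=1$ first. The parameters for which $f(s,\cdot)=\infty$ on an interval form a definable set, on which we put $c=\infty$. For other parameters the value $\infty$ occurs only finitely often. So we may assume that $f$ is finite.

Consider a point $(s,y)$ in an elementary extension, and let $M$ be the definable closure of $\mathbb R$ and $s$. By Proposition 2.3, at least one of the following holds:

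- $y=\theta(s)$ for a definable function $\theta$;
- $f(s,y)=0$;
- for some definable $G$, the derivative $\partial_yG(s,y)$ exists and is $\approx_\varepsilon f(s,y)$.

By the compactness theorem, finitely many such conditions cover $\mathbb R^{l+1}$. Take a cell decomposition compatible with them and with $\{f=0\}$, on whose cells the functions $G$ are $C^1$.

Let $C_j$ be the cells in $\{f>0\}$ whose nonempty fibres are intervals. The other cells contribute nothing to $f\,dy$. On $C_j$ we have a function $G_j$ with $\partial_yG_j\approx_\varepsilon f$. It maps the fibre over $s$ diffeomorphically onto an interval of definable length $c_j(s)\in(0,\infty]$. Put $c_j(s)=0$ if the fibre is empty. Then (a) holds with $c=\sum c_j$.

In (b), this interval is $(a_j(s),a_j(s)+c_j(s))$ with finite endpoints. Define
$$\Phi_j(s,u)=G_j(s,\cdot)^{-1}\big(a_j(s)+c_j(s)u\big),\qquad h_j(s,u)=\frac f{\partial_yG_j}\big(s,\Phi_j(s,u)\big).$$
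Where $c_j=0$, put $\Phi_j=0$ and $h_j=1$. Change of variables gives (b).

For general $d$, (a) follows by induction and Tonelli's theorem. For (b), write $x=(x',y)$. The case $d=1$, with parameters $(s,x')$, gives $c_j(s,x')$. The definable set where some $c_j$ is infinite is null for each $s$, and we replace $f$ by $0$ over it. We then also obtain $\Phi_j$ and $h_j$.

Each $c_j(s,\cdot)$ is integrable, so induction decomposes it with data $c_{jk},\Phi_{jk},h_{jk}$. Writing $x'=\Phi_{jk}(s,u')$, the data
$$c_{jk}(s),\qquad (u',u_d)\mapsto\big(x',\Phi_j(s,x',u_d)\big),\qquad h_{jk}(s,u')\,h_j(s,x',u_d)$$
give (b), with $2\varepsilon$ in place of $\varepsilon$. ∎

## 3. Proofs of Theorems B and A

*Proof of Theorem B.* Suppose first that the family is definable. By Theorem 2.1(b),
$$\nu_r=\sum_jc_j(r)\,\Psi_j(r,\cdot)_*\big(h_j(r,u)\,du\big),$$
with $\Psi_j$ definable and $Z$-valued, and $h_j\approx_11$. Put $c=\sum c_j$.

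By the monotonicity theorem, $c_j(r)/c(r)$ converges as $r\to0$, and so does $h_j(r,u)$ for each fixed $u$. By hypothesis, $\iota\Psi_j(r,u)$ converges for each fixed $u$. Dominated convergence shows that $c(r)^{-1}\int G\circ\iota\,d\nu_r$ converges for every $G\in C(\overline Z)$. For $G=1$ the limit lies in $[e^{-1},e]$. Both assertions follow.

Now let the family be tame, and let $G\ge0$. The normalized integral of $G$ is eventually $\approx_{2\varepsilon}$ a convergent quantity, for every $\varepsilon$. So it converges. Let $M_\varepsilon(r)\sim\nu_r^\varepsilon(Z)$ be definable. Then $\nu_r(Z)/M_1(r)$ is eventually $\approx_{2\varepsilon}M_\varepsilon(r)/M_1(r)$, which has a limit in $(0,\infty)$. Hence $\nu_r(Z)/M_1(r)$ has such a limit too.

Finally, a definable arc in $X$ over a closed disc converges in any snc model $\mathcal X$. Suppose its limit lies in $\mathcal X_0$. Choose an *adapted chart* there, that is, polydisc coordinates with $t=\prod_{i\le p}z_i^{b_i}$. The map
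$$\mathrm{Log}=(\log|z_i|/\log|t|)_{i\le p}$$
is bounded and definable along the arc, so it converges. By [BJ, Proposition 2.1], the arc converges in $\mathcal X^{\rm hyb}$. As $\mathcal X$ is arbitrary, it converges in $X^{\rm hyb}$. ∎

In an adapted chart, let $\Omega_t$ be the relative form determined by
$$\frac{dt}t\wedge\Omega_t=\frac{dz_0}{z_0}\wedge\dots\wedge\frac{dz_p}{z_p}\wedge dy,\qquad y=(z_{p+1},\dots,z_n).$$
Put $x_i=-\log|z_i|$. Polar coordinates, as in [BJ, §1.4], give
$$|\Omega_t|^2=b_0^{-1}(2\pi)^p\,dx_1\cdots dx_p\,d\theta\,|dy|^2,\tag{3.1}$$
where $d\theta$ is the invariant probability measure in the angular variables. In particular, the chart has mass $O(L^p)$.

*Proof of Theorem A, parts 1 and 2.* Continuous metrics can be approximated uniformly near $\mathcal X_0$ by definable ones, using polynomials on finitely many pieces of charts. Since $\varphi$ is uniformly continuous, the family $(\nu_r)_{r>0}$ is tame. So Theorem B gives both assertions along the positive real axis.

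Functions pulled back from the spaces $\mathcal X'^{\rm hyb}$ are dense in $C(X^{\rm hyb})$ over a closed disc. It therefore suffices to prove
$$\int G\,d\nu_t-\int G\,d\nu_{|t|}=o\big(\nu_t(X_t)\big)\tag{3.2}$$
for every snc model $\mathcal X'$ dominating $\mathcal X$ and every $G\in C(\mathcal X'^{\rm hyb})$.

Choose a log resolution $\rho:\mathcal Y\to\mathcal X'$ of the central fibre together with the divisors of the $s_j$. For small $t\ne0$, it is an isomorphism on fibres outside null sets. Cover $\mathcal Y_0$ by finitely many small adapted polydiscs, in which all these divisors and the exceptional divisor are unions of coordinate hyperplanes. Choose them so that their closures map into adapted charts of $\mathcal X'$.

On each polydisc, $\rho^*\nu_t=F|\Omega_t|^2$ with
$$F(z)=\prod_{i=0}^n|z_i|^{2a_i}\,\exp\Big(u(z)+\varphi\big(A\log|z|+w(z)\big)\Big).$$
Here $A$ is a constant matrix, and $u,w$ are continuous on the closed polydisc.

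Write $|t|=e^{i\alpha}t$. For $z$ in the fibre over $t$, let $j\le p$ be the first index minimizing $|z_j|$. Define $Rz$ by multiplying $z_j$ by $e^{i\alpha/b_j}$. Then $R$ is a Borel bijection onto the fibre over $|t|$. It preserves every $|z_i|$ and carries $|\Omega_t|^2$ to $|\Omega_{|t|}|^2$. Also
$$|Rz-z|\le2|t|^{1/\sum b_i}.$$
Hence $F(Rz)/F(z)\to1$ uniformly.

Local equations of the components of $\mathcal X'_0$ pull back to monomials times units. So $\mathrm{Log}\,\rho(Rz)-\mathrm{Log}\,\rho(z)\to0$ uniformly, and therefore $G(\rho(Rz))-G(\rho(z))\to0$ uniformly. Likewise $\chi(Rz)-\chi(z)\to0$ uniformly for the members $\chi$ of a continuous partition of unity. Changing variables by $R$ and summing over the charts gives (3.2). ∎

For the support statement, let $\mathcal X$ be projective. Let $\vartheta_t$ be the volume forms defined by a smooth metric on
$$K^{\log}_{\mathcal X/\mathbb D}=K_{\mathcal X/\mathbb D}+\mathcal X_{0,\rm red}-\mathcal X_0.$$

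**Lemma 3.1.** *If positive measures $\mu_t\le C\vartheta_t$ have bounded mass, all their cluster points on $X^{\rm hyb}$ as $t\to0$ are supported on $\mathrm{Sk}(\mathcal X)$. In particular, their convergence on $\mathcal X^{\rm hyb}$ implies convergence on $X^{\rm hyb}$.*

*Proof.* For a projective snc model $\rho:\mathcal X'\to\mathcal X$, write $K^{\log}_{\mathcal X'/\mathbb D}=\rho^*K^{\log}_{\mathcal X/\mathbb D}+\sum a_iE_i'$. The log discrepancy $a(w)=\sum a_iw_i$ is nonnegative on $\Delta(\mathcal X')$ and vanishes exactly on $\mathrm{Sk}(\mathcal X)$ [BJ, Proposition 5.6].

In adapted charts of $\mathcal X'$ we have $\vartheta_t\le C|t|^{2a(\mathrm{Log})}|\Omega_t|^2$. So the region $a(\mathrm{Log})\ge\eta>0$ has mass $O(|t|^{2\eta}L^n)\to0$. Thus the image of a cluster point in every $\Delta(\mathcal X')$ is supported on $\mathrm{Sk}(\mathcal X)$. Pass to the inverse limit. ∎

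*End of the proof of Theorem A.* Suppose the $s_j$ have no zeros or poles on $X$, and put $F=\nu_t/\vartheta_t$. In an adapted chart, $\log F$ is a uniformly continuous function of $(x_0,\dots,x_p)$ plus a bounded term.

Let $\xi\in X_t$ lie in a sufficiently small concentric polydisc. Then $F\ge cF(\xi)$ on the subset of $X_t$ where $|x_i-x_i(\xi)|\le1$ for all $i\le p$. By (3.1), this subset has $\vartheta_t$-mass at least $c'$. Both constants are positive and independent of $t$ and $\xi$. Finitely many such polydiscs cover $\mathcal X_0$, so $F\le C\nu_t(X_t)$. Lemma 3.1 applies. ∎

## 4. Proof of Theorem C

We construct a class of functions that is stable under suprema and integration, and that is asymptotically insensitive to $\arg t$.

Let $\mathbb K$ be the field of meromorphic germs at $0$. For a finite set $\mathcal F\subset\mathbb K[x_1,\dots,x_N]$, call points $\xi=(t,x)$ and $\xi'=(t',x')$ *$(\mathcal F,\delta)$-close* if $0<|t|,|t'|<\delta$ and $|f(\xi)|\approx_\delta|f(\xi')|$ for all $f\in\mathcal F$.

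A function $F:\mathbb D^*\times\mathbb C^N\to[0,\infty]$ is *admissible* if, for every $\varepsilon>0$:

- **(T)** $F\approx_\varepsilon F_\varepsilon$ for small $t$, with $F_\varepsilon$ definable;
- **(R)** there are $\mathcal F,\delta$ such that $F(\xi)\approx_\varepsilon F(\xi')$ whenever $\xi,\xi'$ are $(\mathcal F,\delta)$-close.

Moduli of polynomials over $\mathbb K$ are admissible, and so are indicator functions of constructible sets. A function is admissible if, for every $\varepsilon$, it is $\approx_\varepsilon$ an admissible function for small $t$.

Admissibility is also preserved by $(F_1,\dots,F_k)\mapsto\Theta(F_1,\dots,F_k)$, whenever $\Theta$ is definable and uniformly continuous for the relations $\approx_\varepsilon$. This covers sums, maxima, products, real powers and $\exp\varphi(\log F_1,\dots,\log F_k)$. It also covers exponentials of real polynomials in bounded admissible functions.

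**Lemma 4.1.** *Given a finite $\mathcal F\subset\mathbb K[x,y]$, with $y$ a single variable, and $\delta>0$, there are a finite $\mathcal G\subset\mathbb K[x]$ and $\eta>0$ with the following property. If $\xi,\xi'$ are $(\mathcal G,\eta)$-close, there is an $e^\delta$-bi-Lipschitz homeomorphism $T$ of $\mathbb C$ such that $(\xi,y)$ and $(\xi',Ty)$ are $(\mathcal F,\delta)$-close for every $y$.*

*Proof.* Otherwise choose a counterexample for every pair $(\mathcal G,\eta)$. Take an ultrafilter on this directed set containing all tails, and let ${}^*\mathbb C$ be the ultrapower of $\mathbb C$. (Ultrapowers are used for degenerating integrals in [DHL].) This is an algebraically closed valued field. Its valuation ring consists of the bounded elements, and its residue field is $\mathbb C$. Write $a\sim b$ if both vanish or $a/b-1$ is infinitesimal.

The counterexamples define points $\xi,\xi'$ over ${}^*\mathbb C$, with $t,t'$ nonzero infinitesimals and $|g(\xi)|\sim|g(\xi')|$ for all $g\in\mathbb K[x]$. Thus $g(\xi)\mapsto g(\xi')$ defines a $\mathbb C$-linear isomorphism $E\to E'$ of valued subfields. Extensions of a valuation to an algebraic closure are conjugate. So this map extends to a valued field isomorphism $\overline E\to\overline{E'}$, written $a\mapsto a^\sharp$.

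By $\mathbb C$-linearity, $u^\sharp-u$ is infinitesimal for bounded $u\in\overline E$. Any nonzero $a\in\overline E$ has a positive power of the form $bu$, with $b\in E$ and $u$ a unit of the valuation ring. Hence $|a^\sharp|\sim|a|$ for all $a\in\overline E$.

Call $T$ a *near-isometry* if it is an ultraproduct of orientation-preserving homeomorphisms of $\mathbb C$ and $|Tz-Tw|\sim|z-w|$ for all $z,w$.

*Claim: for each finite $A\subset\overline E$, some near-isometry agrees with $\sharp$ on $A$.*

If $|A|\le1$, use a translation. Otherwise choose distinct $a,b\in A$ with $\rho=|a-b|$ minimal. By induction there is a near-isometry $T_0$ for $A\setminus\{a\}$. We first find another one, $T_1$, for $A\setminus\{a\}$ such that $(T_1a-a^\sharp)/\rho$ is infinitesimal.

*Case 1: some $c\in A\setminus\{a,b\}$ has $|c-b|/\rho$ bounded.* The standard part of
$$w\mapsto\frac{T_0(b+(c-b)w)-b^\sharp}{c^\sharp-b^\sharp}$$
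is an isometry of $\mathbb C$ fixing $0$ and $1$. It preserves orientation, by the winding number on the unit circle, so it is the identity. Apply this to the bounded element $w=(a-b)/(c-b)$. Since $w^\sharp-w$ is infinitesimal, $T_1=T_0$ works.

*Case 2: there is no such $c$.* Choose $R$ with $R/\rho$ infinite and $|c-b|\ge2R$ for all $c\in A\setminus\{a,b\}$. Consider the spiral
$$b^\sharp+z\mapsto b^\sharp+ze^{i\theta(|z|)}.$$
Here $\theta$ equals a constant $\theta_0\in[-\pi,\pi]$ on $[0,2\rho]$, vanishes on $[R,\infty)$, and is affine in $\log|z|$ in between. The spiral and its inverse have Lipschitz constant at most $1+\pi/\log(R/2\rho)$, so it is a near-isometry. It fixes $c^\sharp$ for every $c\in A\setminus\{a\}$. Since $|T_0a-b^\sharp|\sim\rho\sim|a^\sharp-b^\sharp|$, following $T_0$ by the spiral gives $T_1$ for a suitable $\theta_0$.

In both cases put
$$Ty=T_1y+(a^\sharp-T_1a)\max(0,\,1-|y-a|/\rho).$$
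The added term vanishes on $A\setminus\{a\}$ and has infinitesimal Lipschitz constant. This proves the claim.

Take for $A$ the set of roots of the nonzero polynomials $f(\xi,\cdot)$, $f\in\mathcal F$. If $f(\xi,y)=c\prod(y-a_i)$, then $f(\xi',Ty)=c^\sharp\prod(Ty-Ta_i)$. So $|f(\xi',Ty)|\sim|f(\xi,y)|$ for all $y$. By Łoś's theorem, almost all of the chosen counterexamples satisfy the conclusion of the lemma, a contradiction. ∎

**Proposition 4.2.** *If $F(\xi,y)$ is admissible, so are $\sup_yF(\xi,y)$ and the upper integral $\int_{\mathbb C}F(\xi,y)|dy|^2$. If $F$ is supported on the zeros of a polynomial monic in $y$, so is $\sum_yF(\xi,y)$.*

*Proof.* Suprema and sums over finite fibres preserve definability. Together with Theorem 2.1(a), this gives (T). For (R), choose $\mathcal F$ and $\delta\le\varepsilon$ for $F$, and apply Lemma 4.1. We get $F(\xi',Ty)\approx_\varepsilon F(\xi,y)$, where $T$ is a bijection that distorts area by a factor of at most $e^{2\delta}$. Each of the three quantities therefore changes by a factor of at most $e^{3\varepsilon}$. ∎

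*Proof of Theorem C.* View $X$ as a projective variety over $\mathbb K$. By Noether normalization and the primitive element theorem, it has a dense open subset
$$U=\{(y,w)\in\mathbb A^n\times\mathbb A^1:P(y,w)=0,\ h(y)\ne0\},$$
étale over $\mathbb A^n$, with $P$ monic in $w$. Replacing $h$ by a multiple makes any finite set of rational functions regular on $U$. Put $\omega=dy_1\wedge\dots\wedge dy_n$.

Call a function on $U$, or on $U\times\mathbb A^k$, admissible if its extension by zero is. Call a family $\nu_t=F|\omega|^2$ admissible if $F$ is, for some $h$. We have
$$\int_{X_t}F|\omega|^2=\int_{\mathbb C^n}\sum_wF\,|dy|^2.$$
So, by Proposition 4.2, integration over $X_t$ preserves admissibility, also with parameters.

*The families of Theorem A are admissible.* We may pass to a higher model $\mathcal X\subset\mathbb P^N\times\mathbb D$. Every line bundle on it is a difference of relatively very ample ones. Using Fubini–Study metrics, each $\|s_j\|$ and the density $e^{2\psi}/|\omega|^2$ therefore take the form
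$$e^u\Big(\sum|f_i|^2\Big/\sum|g_i|^2\Big)^a,$$
with $f_i,g_i$ rational functions, $a\in\mathbb R$ and $u$ continuous on $\mathcal X$.

By Stone–Weierstrass, for every $\varepsilon$ the function $u$ is within $\varepsilon$, near $\mathcal X_0$, of a real polynomial in the bounded functions $|\ell(z)|^2/\sum|z_i|^2$, with $\ell$ linear. So $e^u$ is admissible, and hence so is $\nu_t$.

*The operations preserve admissibility.* This is clear for sums, geometric means and normalization. Let $f_i\omega^m$ be a $\mathbb K$-basis of $H^0(X,mK_X)$. By generic base change, it specializes to a basis on $X_t$ for small $t\ne0$. If $\nu=F|\omega|^2$ is admissible, so are
$$H(c,\cdot)=F^{1-q}\Big|\sum c_if_i\Big|^{2q/m}\qquad\text{and}\qquad J(t,c)=\int_{X_t}H(c,\cdot)|\omega|^2.$$
The density of $B_{m,q}(\nu)$ is $\sup_cHJ^{-1}\mathbf 1_{0<J<\infty}$, which is admissible by Proposition 4.2. It is Borel on each fibre, being $F^{1-q}$ times a supremum of continuous functions.

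*Admissible families converge.* For $g\in\mathbb K^\times$ we have $|g(t)|/|g(|t|)|\to1$. So (R) gives $I(t)\sim I(|t|)$ for every admissible $I:\mathbb D^*\to(0,\infty)$. By (T) and the argument in Theorem B, $I(|t|)$ is asymptotic to a definable function. Taking $I(t)=\nu_t(X_t)$ proves conclusion 1.

For a homogeneous polynomial $f$ of degree $d$ on $\mathbb P^N$ with coefficients in $\mathbb C[t^{\pm1}]$, put
$$G_f=\big(|f|/\max_i|z_i|^d\big)^{1/L}.$$
By [BJ, §4.6 and Appendix A], these functions extend continuously to $X^{\rm hyb}$. They include $1$, are closed under products, and separate the points of the central fibre.

The function $1+G_f$ is definable. It also satisfies (R). Indeed, at suitably close points we have $G_f(\xi')\approx_\delta G_f(\xi)^{L/L'}$ with $|L/L'-1|\le\delta$, and $G_f$ is bounded.

Thus $\nu_t(X_t)^{-1}\int(1+G_f)\,d\nu_t$ is admissible and bounded, and therefore converges as $t\to0$. By Stone–Weierstrass, the probability measures $\nu_t/\nu_t(X_t)$ have a unique cluster point. This proves conclusion 2. ∎

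## 5. Proof of Theorem D

Since $\mathcal X_0$ is reduced, $K^{\log}_{\mathcal X/\mathbb D}=K_{\mathcal X/\mathbb D}$. Fix a smooth metric on this bundle, with volume forms $\vartheta_t$ and residual measures $\vartheta_\sigma$ on the open strata. In an adapted chart centred on the open stratum of $\sigma$, we have $\vartheta_t=e^u|\Omega_t|^2$ and $\vartheta_\sigma=e^u|dy|^2$, with $u$ smooth. Put $q=2/m$. Then
$$|s|^{2/m}=\|s\|^q\vartheta_t,\qquad|\mathrm{Res}_\sigma s|^{2/m}=\|s\|^q\vartheta_\sigma.$$
Set $\ell_k=(2\pi L)^k/k!$ and $Z_k=\bigcup_{\dim\sigma=k}Y_\sigma$.

**Lemma 5.1.** *Let $g\ge0$ be continuous on $\mathcal X$, with $g\le C\,\mathrm{dist}(\cdot,Z_{k+1})^q$ if $Z_{k+1}\ne\emptyset$. Then, on $X^{\rm hyb}$,*
$$\ell_k^{-1}g\,\vartheta_t\to\sum_{\dim\sigma=k}\Big(\int_{Y_\sigma}g\,\vartheta_\sigma\Big)\lambda_\sigma.$$

*Proof.* By Lemma 3.1 it suffices to work on $\mathcal X^{\rm hyb}$. If $Z_{k+1}\neq\emptyset$, then for every $a>0$
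$$\int_{X_t}\mathrm{dist}(\cdot,Z_{k+1})^a\,\vartheta_t=O(L^k).\tag{5.1}$$
For charts with $p\le k$ this follows from (3.1). If $p>k$, we may restrict by symmetry to the region $x_0\ge\dots\ge x_p$. There the distance is at most $C|z_{k+1}|\le Ce^{-(x_{k+1}+\dots+x_p)/n}$. Integration in $x_{k+1},\dots,x_p$ gives $O(1)$, and integration in $x_1,\dots,x_k$ gives $O(L^k)$.

By (5.1) with $a=q/2$, the $\eta$-neighbourhood of $Z_{k+1}$ has mass $O(\eta^{q/2})$ for $\ell_k^{-1}g\vartheta_t$, uniformly in $t$. Using cutoffs, monotone convergence on the strata and a partition of unity, we may thus assume that $g$ has compact support in a chart with $p\le k$.

If $p<k$, both sides vanish in the limit. If $p=k$ and $G$ is a test function, (3.1) gives
$$\ell_k^{-1}\int Gg\,\vartheta_t=\int_\sigma\lambda_\sigma(dw)\int_{|z_i|=|t|^{w_i},\ i\le k}Gg\,e^u\,d\theta\,|dy|^2.$$
For $w$ interior to $\sigma$, the coordinates $z_0,\dots,z_k$ tend to $0$ and $G$ tends to $G(w)$. Dominated convergence finishes the proof. ∎

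As in the case of curves [S3], we use sections adapted to the central fibre. Since $\mathcal X_0$ is reduced, $V_{-1}=0$. Choose splittings $V_k=V_{k-1}\oplus W_k$, so that $V=\bigoplus_{k=0}^nW_k$. On $W_k$, the function $N_k$ is continuous, $q$-homogeneous and positive away from $0$.

Choose a linear lift $s\mapsto\tilde s$ from $V$ to $H^0(\mathcal X,mK_{\mathcal X/\mathbb D})$. For $s=\sum s_k$ with $s_k\in W_k$, put
$$N(s)=\sum_kN_k(s_k),\qquad s^t=\sum_k\ell_k^{-1/q}\,\tilde s_k|_{X_t}.$$
For small $t\ne0$, the map $s\mapsto s^t$ is an isomorphism onto $H^0(X_t,mK_{X_t})$, by generic base change. Define
$$g_k=\max\{\|\tilde s\|^q:s\in W_k,\ N_k(s)\le1\},\qquad\gamma_k=g_k/\ell_k.$$
These sections form a compact family and vanish on $Z_{k+1}$, so Lemma 5.1 applies to $g_k$. Residues on $k$-faces factor through $V_k/V_{k-1}\simeq W_k$. Hence
$$\gamma_k\vartheta_t\to\mu_k:=\sum_{\dim\sigma=k}c_\sigma\lambda_\sigma.\tag{5.2}$$
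It remains to show that $\tau_t^{(m)}-\sum_k\gamma_k\vartheta_t\to0$ in total variation.

*Step 1: different scales separate.* For $j\ne k$, the measures $\mu_j$ and $\mu_k$ are mutually singular. Any cluster point of $\min(\gamma_j,\gamma_k)\vartheta_t$ is dominated by both, so it is zero. Partition $X_t$ into the sets $A_k$ on which $k$ is the first index maximizing $\gamma_k$. Then
$$\int_{A_k}\gamma_j\vartheta_t\to0\qquad(j\ne k).\tag{5.3}$$

We use the elementary inequality, familiar from the Brezis–Lieb lemma,
$$\big||a+b|^q-|a|^q\big|\le\varepsilon|a|^q+C_\varepsilon|b|^q.\tag{5.4}$$
For $N(s)\le1$ it gives
$$\Big|\|s^t\|^q-\ell_k^{-1}\|\tilde s_k\|^q\Big|\le\varepsilon\gamma_k+C'_\varepsilon\sum_{j\ne k}\gamma_j.\tag{5.5}$$
By (5.2) and (5.3), the integral of the right side over $A_k$ is $O(\varepsilon)+o(1)$.

*Step 2: the norms converge.* By Lemma 5.1, $\ell_k^{-1}\int\|\tilde s_k\|^q\vartheta_t\to N_k(s_k)$ for each $s_k\in W_k$. By (5.4), (5.2) and the bound $\|\tilde s_k\|^q\le N_k(s_k)g_k$, these functions of $s_k$ are equicontinuous on compact sets. So the convergence is uniform there.

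Integrate (5.5) over $A_k$, sum over $k$ and use (5.3). We obtain $\int_{X_t}|s^t|^{2/m}\to N(s)$, uniformly for $N(s)\le1$. By homogeneity,
$$\tau_t^{(m)}=(1+o(1))F_t\vartheta_t,\qquad F_t=\sup_{N(s)\le1}\|s^t\|^q,$$
where $o(1)$ is uniform on $X_t$.

*Step 3: the suprema converge.* Taking suprema in (5.5) bounds $|F_t-\gamma_k|$ by the same right side. With (5.3), this gives $\int|F_t-\sum\gamma_k|\,\vartheta_t\to0$. By (5.2), $\tau_t^{(m)}\to\sum_k\mu_k$, as claimed.

*The case $m=1$.* Now $N_k$ is a squared Hermitian norm on $V_k/V_{k-1}$. The supremum defining $c_\sigma$ is $\sum_i|\mathrm{Res}_\sigma e_i|^2$ for an orthonormal basis $(e_i)$. Integrating and summing over $k$-faces gives $\dim V_k/V_{k-1}$.

For the last assertion we use Steenbrink's description of the limit mixed Hodge structure [St]. It identifies $V$ with $F^nH^n_{\lim}$, and the map $s\mapsto(\mathrm{Res}_\sigma s)_{\dim\sigma=n}$ with the projection to $\mathrm{Gr}^W_{2n}H^n_{\lim}\simeq H_n(\Delta(\mathcal X),\mathbb C)$. This quotient has type $(n,n)$, so the projection is onto. Therefore
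$$c_\sigma=\sup\{|a_\sigma|^2:a\in H_n(\Delta(\mathcal X),\mathbb C),\ \|a\|\le1\}=\|\Pi\sigma\|^2.\qquad∎$$

## 6. Examples

Take $X=\mathbb P^1\times\mathbb D^*$, and let $\mathcal X$ be the blow-up of $\mathbb P^1\times\mathbb D$ at $z=t=0$. Its dual complex is $[0,1]$, with coordinate $x/L$, where $x=-\log|z|$. The volume forms
$$e^{2\psi_t}=\frac{|dz|^2}{(1+|z|^2)(|z|^2+|t|^2)}$$
have analytic singularities. Their image on the $x$-line is
$$\frac{2\pi\,dx}{(1+e^{-2x})(1+e^{-2(L-x)})}.$$
Multiplying by weights gives the following behaviour.

1. The weight $(1+|x|)^{a-1}(1+|L-x|)^{b-1}$, with $a,b>0$, gives the Beta$(a,b)$ distribution as limit. The mass has order $L^{a+b-1}$.
2. The weight $(1+|x|)^{-1}$ gives mass $\sim2\pi\log L$.
3. The weight $e^{-|x-wL|}$ gives the Dirac mass at any prescribed $w\in(0,1)$, which may be irrational.

All three fall under Theorem A, so neither the mass formula nor the form of the limit in [BJ] holds in our generality.

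In the third example, taking $w=(2+\sin\log L)/4$ gives a weight whose logarithm is Lipschitz in $(x,L)$, but there is no limit. So definability cannot be dropped from Theorem A. Taking $w=(2+\operatorname{Re}t/|t|)/4$ gives a definable family whose limit depends on the ray. So the restriction to arcs in Theorem B is necessary.
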